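\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\title[Modular polynomials of polylogarithmic height]{Modular polynomials for covers of $X(1)$ of large genus have polylogarithmic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
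The classical modular polynomial of prime level $\ell$ has height $6\ell\log\ell+O(\ell)$ and takes $O(\ell^3\log\ell)$ bits to write. The best known change of invariant, to the Weber function, divides the height by $72$. We show that covers of higher genus save much more than a constant factor. Using a level structure of $2$-power level, we classify $\ell$-isogenies by the quotient of two integer polynomials of height $O(\log^2\ell)$ and total size $O(\ell\log^3\ell)$ bits. With only three variables, we obtain height $O(\sqrt\ell\log\ell)$. We also show that on any fixed modular curve of degree $d$ over $X(1)$, of any genus, the isogeny locus is cut out by polynomials of height $\frac6d\ell\log\ell+O(\ell)$, and that this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $\ell$, the classical modular polynomial $\Phi_\ell\in\Z[j,j']$ vanishes exactly at the pairs of $j$-invariants of $\ell$-isogenous elliptic curves. It has degree $\ell+1$ in each variable, and by a theorem of Cohen \cite{Coh84} its height is
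\begin{equation}\label{eq:cohen}
h(\Phi_\ell)=6\ell\log\ell+O(\ell).
\end{equation}
Writing it down thus takes $O(\ell^3\log\ell)$ bits, which limits its use in computations.

Many smaller substitutes are in use, such as the canonical, Atkin and Fricke polynomials \cite{Eng09,Mor24}. Their observed gains are constant factors. The record belongs to the Weber function, whose modular polynomials have $72$ times smaller height and $24$ times fewer terms \cite{BLS12,CK26,Zha26}. Ehrlich and Kieffer \cite{EK26} explain this gain: on a genus~$0$ cover of $X(1)$ of degree $d$, a modular polynomial has height at most $\frac6d\ell\log\ell+O(\ell\sqrt{\log\ell})$. Genus~$0$ modular curves have $d\le72$, and they ask whether other covers could yield smaller polynomials classifying isogenous curves. A single modular function $f$ cannot do much better, since $\deg j/\deg f\le 100.83$ on every modular curve \cite{BS08}.

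In this paper we give up genus~$0$, and hence allow more than two variables. We show that the height can then be divided by the degree of any modular cover. We also show that this remains true, up to a constant, when the degree of the cover grows almost as fast as $\ell$. This lowers the exponent of $\ell$ from $1$ to $0$ in the height, and from $3$ to $1$ in the total size.

\subsection*{Main results}

Let $U=\mathbb A^1\setminus\{0,1\}$. For $\lambda\in U$, let $E_\lambda$ be the Legendre curve $y^2=x(x-1)(x-\lambda)$, with its points $P_0=(0,0)$ and $P_1=(1,0)$ of order~$2$. Fix an odd prime $\ell$. For $i\ge1$, let $Z_i$ be the surface over $\Q$ classifying triples $(\lambda,\mu,\pm\psi)$, where
\[
\psi:E_\lambda[2^i]\to E_\mu[2^i]
\]
is an isomorphism that respects $P_0$ and $P_1$ and raises the Weil pairing to the power~$\ell$. It is an open part of a finite quotient of $X(2^i)\times X(2^i)$, a variant of the modular diagonal quotient surfaces of \cite{KS98}. It is finite \'etale over $U^2$ of degree $d_i$, where $d_1=1$ and $d_i=2^{3i-4}$ for $i\geq2$. On $Z_i$ we have the invariant
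\[
z_i=\sum_{P\in E_\lambda\text{ of order }2^i}x(P)\,x(\psi P).
\]
Both $Z_i$ and $z_i$ depend on $\ell$ only through its class modulo $2^i$.

Choose integers $1=n_0<n_1<\dots<n_r=n$ with $r\geq 1$, and put
\begin{equation}\label{eq:params}
Z=Z_n,\qquad d=d_n,\qquad \delta_s=d_{n_s}/d_{n_{s-1}},\qquad \delta=\delta_1+\dots+\delta_r .
\end{equation}
The \emph{isogeny locus} $T_\ell\subset Z$ is the curve of triples $(\lambda,\mu,\pm\psi)$ such that $\psi$ is the restriction of an $\ell$-isogeny $E_\lambda\to E_\mu$. Every $\ell$-isogeny of complex elliptic curves is represented on $T_\ell$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, whenever $\ell\ge1000\,d\delta$, there exist polynomials $F,G\in\Z[\lambda,\mu,z_{n_1},\dots,z_{n_r}]$ with the following properties.
\begin{enumerate}
\item\label{it:deg} They have degree at most $10\ell/d$ in $\lambda$, at most $3\ell/(2d)$ in $\mu$, and less than $\delta_s$ in $z_{n_s}$.
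\item\label{it:ht} Their coefficients are bounded in absolute value by $\exp\bigl(\frac{c}{d}\,\ell\log\ell\bigr)$.
\item\label{it:div} The divisor of zeros of $F/G$ on $Z$ is exactly $T_\ell$.
\item\label{it:pts} The polynomial $F$ vanishes on $T_\ell$, and every point of $Z$ where $F=0$ and $G\ne0$ lies on $T_\ell$. The polynomial $G$ vanishes at no more than $12\ell(\ell+1)/d$ points of $T_\ell$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:size}
For every large prime $\ell$, polynomials $F,G$ satisfying \eqref{it:div} and \eqref{it:pts} exist on a suitable $Z$ in each of the following shapes.
\begin{enumerate}
\item They have $O(\log\ell)$ variables, $O(\ell\log\ell)$ terms and height $O(\log^2\ell)$. Their total size is $O(\ell\log^3\ell)$ bits.
\item For fixed $r\ge1$, they have $r+2$ variables, degree $O_r(\ell^{1/(r+1)})$ and height $O_r(\ell^{1/(r+1)}\log\ell)$. Their total size is $O_r(\ell^{1+2/(r+1)}\log\ell)$ bits.
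\end{enumerate}
\end{corollary}

Putting $r=0$ in the last estimates gives back those for $\Phi_\ell$. The height bound in Theorem~\ref{thm:main} is optimal up to the constant when $d\delta/\ell$ is small enough: see Proposition~\ref{prop:optimal}.

For a fixed cover, we can remove the denominator $G$ and find the exact constant. Let $\Gamma\le\SL_2(\Z)$ be a subgroup of index $d$ containing $\pm\Gamma(N)$. Let $X$ be the compactification of $Y=\Gamma\backslash\UH$, with its usual model over $K=\Q(\zeta_N)$. Let $M$ be an integer matrix of prime determinant $\ell\nmid N$ whose reduction modulo $N$ normalizes $\Gamma/\Gamma(N)$. The isogeny locus is now the closure $T_M\subset X\times X$ of the image of $\tau\mapsto(\tau,M\tau)$. This includes the correspondences of \cite{EK26}.

The ring $R=K[Y]$ is free over $K[j]$, and we fix a basis $\beta_1,\dots,\beta_d$. Every $F\in R\otimes_K R$ is then uniquely a polynomial
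\begin{equation}\label{eq:coords}
F=\sum_{a,b}F_{ab}(j,j')\,\beta_a\beta_b',\qquad F_{ab}\in K[j,j'],
\end{equation}
where primes refer to the second factor. Its height $h(F)$ is that of the vector of all coefficients of the $F_{ab}$. We say that $F$ has \emph{degree at most $k$} if its polar divisor on $X\times X$ is at most $k$ times $(j)_\infty+(j')_\infty$.

\begin{theorem}\label{thm:fixed}
With implied constants depending only on $X$ and on the basis:
\begin{enumerate}
\item The ideal of $T_M$ in $R\otimes_K R$ is generated by three polynomials of degree at most $\ell/d+O(\sqrt\ell)$ and of height
\[
\frac6d\,\ell\log\ell+O(\ell).
\]
\item\label{it:lower} If a nonzero element $F$ of this ideal has degree at most $k$, then $k\ge(\ell+1)/d$ and $h(F)\ge\frac6d\ell\log\ell-O(k)$.
\end{enumerate}
\end{theorem}

The factor $72$ can therefore be replaced by an arbitrarily large one without letting the cover depend on $\ell$. The Klein quartic already gives $168$.

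The idea of using a fixed curve of positive genus to escape the bound of \cite{BS08} is due to Houben and Streng \cite{HS22}, who applied it to class polynomials. Theorem~\ref{thm:fixed} is a counterpart of their work for modular polynomials, and like them we compare a polynomial with its norm. It is also known from the attacks on SIDH that the action on $2^n$-torsion makes an $\ell$-isogeny easy to recover once $4^n$ exceeds a constant multiple of $\ell$ \cite{Rob23}. Theorem~\ref{thm:main} concerns smaller levels, with $8^n<\ell$, and its proof is unrelated. We write down an explicit function $\Kl$ with polar divisor $T_\ell$, show that its values have small height on average, and solve $G=F\Kl$ by the Thue--Siegel method of auxiliary polynomials.

Two limitations should be noted. Theorem~\ref{thm:main} is an existence statement, and we do not give an efficient way of finding $F$ and $G$. Also, our covers have positive genus, so we obtain the smaller heights sought in \cite{EK26} without deciding their question in its literal genus~$0$ form.

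\subsection*{Organization of the paper}
In \S\ref{sec:background} we collect facts on heights and torsion points. We construct and estimate the function $\Kl$ in \S\ref{sec:kernel}, and prove Theorem~\ref{thm:main} in \S\ref{sec:construction}. Theorem~\ref{thm:fixed} is proved independently in \S\ref{sec:fixed}. In \S\ref{sec:examples} we deduce Corollary~\ref{cor:size}, give examples and discuss optimality.

\subsection*{Notation}
We write $\br{u}=\max(1,|u|)$. The letter $c$ denotes a positive absolute constant, which may change from one occurrence to the next. In \S\S\ref{sec:kernel}--\ref{sec:construction} we keep the notation \eqref{eq:params}, assume $\ell\ge1000d\delta$, and put $t=\ell/d$ and $m=2^n\ell$. Since $\delta_s\ge2^{n_s-n_{s-1}}$, we have
\begin{equation}\label{eq:ineq}
n\le\delta\le t/1000,\qquad 2^n\le d\le \ell/4000,\qquad m\le\ell^2 .
\end{equation}
A polynomial is \emph{admissible} if it satisfies the degree bounds of Theorem~\ref{thm:main}\eqref{it:deg}.

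\section{Background on heights and torsion points}\label{sec:background}

\subsection{Heights}
The height $h$ of a nonzero polynomial or linear form over $\overline\Q$ is the absolute logarithmic projective height of its coefficient vector. If the coefficients are coprime integers, it is the logarithm of their largest absolute value. The height of an algebraic number $u$ is that of $(1:u)$. We use the following facts from \cite[\S1.6]{BG06}.
\begin{itemize}
\item The coefficients of a polynomial of degree $k$ in one variable are at most $2^k$ times its Mahler measure.
\item The sum of the heights of the roots of a nonzero polynomial over $\Z$ is at most the logarithm of the sum of the absolute values of its coefficients.
\item (Gelfond's lemma.) For polynomials in two variables, $h(\prod f_i)=\sum h(f_i)+O(\deg\prod f_i)$.
\end{itemize}
We also need Siegel's lemma in the following form.

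\begin{lemma}\label{lem:siegel}
Let $L_1,\dots,L_e$ be nonzero linear forms over $\overline\Q$ in $u>e$ variables, forming a set stable under $\mathrm{Gal}(\overline\Q/\Q)$. They have a common zero $x\in\Z^u\setminus\{0\}$ with
\[
\log\max_i|x_i|\le\frac1{u-e}\sum_{i=1}^e\Bigl(h(L_i)+\tfrac12\log u\Bigr).
\]
\end{lemma}

\begin{proof}
The common kernel $V$ is defined over $\Q$ and has dimension at least $u-e$. The covolume $H(V)\ge1$ of $V\cap\Z^u$ equals the Euclidean height of the span of the $L_i$. By Hadamard's inequality at each place, $\log H(V)$ is at most the displayed sum. By \cite{BV83}, the lattice $V\cap\Z^u$ has a nonzero vector of sup norm at most $H(V)^{1/\dim V}$.
\end{proof}

\subsection{The size of torsion points}

\begin{lemma}\label{lem:torsion}
Let $P\neq O$ be a point killed by an integer $k\geq1$ on an elliptic curve $y^2=x(x-a)(x-b)$ over a field of characteristic zero. Then $k^2x(P)$ is integral over $\Z[a,b]$, and
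\[
|x(P)|\le\begin{cases}|k|^{-2}\max(|a|,|b|)&\text{for any nonarchimedean absolute value,}\\ c\,k^2\max(|a|,|b|)&\text{over }\C.\end{cases}
\]
\end{lemma}

\begin{proof}
The square of the $k$-th division polynomial is a homogeneous element of $\Z[x,a,b]$ of degree $k^2-1$, with leading term $k^2x^{k^2-1}$. This gives the first two claims.

The complex bound is invariant under scaling. We may thus assume that $x=\wp-e$, where $\wp$ is the Weierstrass function of $\Z\tau+\Z$, the point $\tau$ lies in the standard fundamental domain, and $e$ is the value of $\wp$ at a half-period. The point $P$ is at distance at least $1/k$ from the lattice, so the $q$-expansion of $\wp$ gives $|x(P)|\le ck^2$ uniformly in $\tau$. On the other hand,
\[
2\max(|a|,|b|)\ge|\wp(1/2)-\wp(\tau/2)|=\pi^2\Bigl|\sum_{\nu\in\Z}\exp(\pi i\nu^2\tau)\Bigr|^4\ge1.\qedhere
\]
\end{proof}

\subsection{The invariants $z_i$}
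The fibers of $Z_i\to U^2$ are torsors under the group $\Gamma(2)/\pm\Gamma(2^i)$, which is the monodromy group, up to sign, of the $2^i$-torsion in the Legendre family. Hence $Z_i$ is geometrically irreducible, and so is the curve in $Z_i$ above $\{\lambda\}\times U$ for each $\lambda\in U(\C)$.

Let $N=2^i\ge4$, and let $V$ be the set of row vectors of order $N$ in $(\Z/N\Z)^2$. For $v\in V$, put $\wp_v(\tau)=\wp((v_1\tau+v_2)/N;\Z\tau+\Z)$.

\begin{lemma}\label{lem:separate}
Let $A,A'\in\GL_2(\Z/N\Z)$ have the same determinant, with $A'\ne\pm A$. Then
\[
\sum_{v\in V}\wp_v(\tau)\bigl(\wp_{vA}(\tau')-\wp_{vA'}(\tau')\bigr)
\]
is not identically zero on $\UH^2$. If $A=I$, it is not identically zero on the diagonal $\tau=\tau'$.
\end{lemma}

\begin{proof}
The weight~$2$ action of $\gamma\in\SL_2(\Z)$ sends $\wp_v$ to $\wp_{v\gamma}$. As $\tau\to i\infty$, the function $\wp_v(\tau)/\pi^2$ tends to
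\[
\kappa(v)=\begin{cases}\sin^{-2}(\pi v_2/N)-1/3&\text{if }v_1=0,\\-1/3&\text{otherwise.}\end{cases}
\]
The maximum of $\kappa$ is attained only at $\pm(0,1)$.

Suppose that the sum vanishes identically. Given $\gamma\in\SL_2(\Z)$, choose $\gamma'\in\SL_2(\Z)$ with $A\gamma'\equiv\gamma\,\mathrm{diag}(\det A,1)$ modulo $N$, taking $\gamma'=\gamma$ if $A=I$. Then $\kappa(vA\gamma')=\kappa(v\gamma)$. Evaluating at $(\gamma\tau,\gamma'\tau)$ and letting $\tau\to i\infty$, we get
\[
\sum_v\kappa(v\gamma)^2=\sum_v\kappa(v\gamma)\kappa(vA'\gamma').
\]
The real vectors $(\kappa(v\gamma))_v$ and $(\kappa(vA'\gamma'))_v$ have the same Euclidean norm, so they are equal. For $v=(0,1)\gamma^{-1}$ this gives $vA'\gamma'=\pm(0,1)=\pm vA\gamma'$. As $\gamma$ is arbitrary, $vA'=\pm vA$ for all $v\in V$. Taking $v=(1,0),(0,1),(1,1)$ gives $A'=\pm A$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:separate}
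\begin{enumerate}
\item\label{it:basis} The $d$ monomials $\prod_sz_{n_s}^{e_s}$ with $0\le e_s<\delta_s$ form a basis of $\C(Z)$ over $\C(\lambda,\mu)$.
\item\label{it:nonzero} Let $i\ge2$. For generic $\mu$ and every automorphism $g\ne\pm1$ of $E_\mu[2^i]$ of determinant $1$, we have $\sum_Q\bigl(x(Q)-x(gQ)\bigr)x(Q)\ne0$, where $Q$ runs through the points of order $2^i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under a uniformization of a Legendre curve, $x$ is a nonconstant affine function of $\wp$. Since $\sum_v(\wp_{vA}-\wp_{vA'})=0$, replacing $\wp$ by $x$ in Lemma~\ref{lem:separate} only multiplies the sum by a nonzero factor. The diagonal case gives \eqref{it:nonzero}. The general case shows that the $d_i$ branches of $z_i$ over $U^2$ are distinct, so that $\C(Z_i)=\C(\lambda,\mu,z_i)$. Thus $z_{n_s}$ generates the extension $\C(Z_{n_s})/\C(Z_{n_{s-1}})$ of degree $\delta_s$, which gives \eqref{it:basis}.
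\end{proof}

\section{A function with poles along the isogeny locus}\label{sec:kernel}

\subsection{Isogenies between Legendre curves}
Let $C\subset E_\lambda$ be a subgroup of order~$\ell$. Following V\'elu \cite{Vel71}, put
\[
\xi_C(P)=\sum_{Q\in C}\bigl(x(P+Q)-x(P_0+Q)\bigr),\qquad a_C=\xi_C(P_1),\qquad b_C=\xi_C(P_0+P_1).
\]
The function $\xi_C$ descends to an even function on $E_\lambda/C$ whose only pole is a double pole at the origin. Hence $E_\lambda/C$ has, over an algebraic closure, the model
\begin{equation}\label{eq:velu}
y^2=\xi_C(\xi_C-a_C)(\xi_C-b_C).
\end{equation}
In particular $a_C\neq0$ and $\mu_C=b_C/a_C$ lies in $U$. We obtain an isogeny $\phi_C:E_\lambda\to E_{\mu_C}$ with $x\circ\phi_C=\xi_C/a_C$. Up to sign, it is the only isogeny with kernel $C$ onto a Legendre curve that respects $P_0$ and $P_1$.

Therefore $T_\ell$ is the image of the irreducible curve of pairs $(\lambda,C)$ under the map $(\lambda,C)\mapsto(\lambda,\mu_C,\pm\phi_C)$. If $E_\lambda$ has no complex multiplication, the $\mu_C$ are distinct. So $T_\ell$ maps birationally onto a plane curve, whose irreducible equation $\Phi^{(2)}_\ell(\lambda,\mu)$ has degree $\ell+1$ in $\mu$, and also in $\lambda$ by duality. The function
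\[
B(\lambda,\mu)=\prod_C(a_C\mu-b_C)
\]
is defined over $\Q$, and equals $\Phi^{(2)}_\ell$ up to a unit on $U^2$.

\subsection{Construction}
For $2\le i\le n$, let $S_i$ be the set of classes $\pm g\ne\pm1$ of automorphisms of $E_\mu[2^i]$ that have determinant $1$ and act as $\pm1$ on $E_\mu[2^{i-1}]$. We have $|S_2|=3$ and $|S_i|=7$ for $i\ge3$, so $w=\sum_i|S_i|$ satisfies $3\le w\le7\delta$. For a point $(\lambda,\mu,\pm\psi)$ of $Z$, define
\begin{align*}
e_C&=\prod_{i=2}^n\ \prod_{\pm g\in S_i}\ \sum_{P\in E_\lambda\text{ of order }2^i}\bigl(\xi_C(P)-a_C\,x(g\psi P)\bigr)\,x(\psi P),\\
\Kl&=\sum_C\frac{e_C}{a_C\mu-b_C}.
\end{align*}
Then $\Kl$ is a rational function on $Z$, defined over $\Q$ and regular where $B\neq0$. The numerators are designed to cancel the pole on all but one of the $d$ sheets above the curve $B=0$.

\begin{proposition}\label{prop:poles}
The polar divisor of $\Kl$ on $Z$ is $T_\ell$, with multiplicity one.
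\end{proposition}

\begin{proof}
Consider a generic point of a component of $\{B=0\}\subset Z$. Near it, $(\lambda,\mu)$ are analytic coordinates on $Z$. Exactly one denominator $a_C\mu-b_C$ vanishes there, and it does so to order one. Along the component we have $\mu=\mu_C$ and $\phi_C=\chi\psi$ on $E_\lambda[2^n]$, where $\chi$ is a locally constant automorphism of $E_\mu[2^n]$ of determinant~$1$ that is trivial on $E_\mu[2]$. The factor of $e_C$ indexed by $(i,\pm g)$ becomes
\[
a_C\sum_{Q\in E_\mu\text{ of order }2^i}\bigl(x(\chi Q)-x(gQ)\bigr)x(Q).
\]
If $\chi\ne\pm1$, take the least $i$ such that $\chi\ne\pm1$ on $E_\mu[2^i]$. Then $\pm\chi$ defines an element of $S_i$, and the corresponding factor vanishes along the component. So $\Kl$ has no pole there. If $\chi=\pm1$, the component is $T_\ell$, and no factor vanishes by Corollary~\ref{cor:separate}\eqref{it:nonzero}.
\end{proof}

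\subsection{Degree and height estimates}
Let $\Nm$ denote the norm from $Z$ to $U^2$. By Lemma~\ref{lem:torsion} and \eqref{eq:ineq}, for $i\le n$ the function $m^4z_i$ is integral over $\Z[\lambda,\mu]$, and on $Z(\C)$ we have
\begin{equation}\label{eq:z}
|z_i|\le\ell^c\br\lambda\br\mu.
\end{equation}

\begin{proposition}\label{prop:norm}
Let $F,G$ be admissible polynomials over $\C$. Then
\[
\Pi=B\cdot\Nm(G-F\Kl)
\]
is a polynomial of degree at most $11.01\,\ell$ in $\lambda$ and $2.52\,\ell$ in $\mu$. If for each of $F$ and $G$ the absolute values of the coefficients add up to at most $1$, then the coefficients of $\Pi$ are bounded by $\ell^{c\ell}$.
\end{proposition}

\begin{proof}
By scaling, we may assume the last hypothesis. By Proposition~\ref{prop:poles}, above a generic point of $B=0$ at most one branch of $G-F\Kl$ has a pole, and this pole is simple. So $\Pi$ is regular on $U^2$.

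Put $s_C=\max(|a_C|,|b_C|)$. Lemma~\ref{lem:torsion} on $E_\lambda$ gives $s_C\le\ell^c\br\lambda$, and hence $|B|\le(\ell^c\br\lambda\br\mu)^{\ell+1}$. The same lemma on $E_\mu$ and on the model \eqref{eq:velu} bounds each of the $w$ factors of $e_C$ by $\ell^cs_C\br\mu^2$. Therefore
\[
|\Kl|\le\ell^{cw}\br\lambda^w\br\mu^{2w}\,W,\qquad\text{where}\quad W=1+\sum_C\frac{s_C}{|a_C\mu-b_C|}.
\]
Together with \eqref{eq:z} and $w\le7\delta$, this gives
\[
|G-F\Kl|\le\ell^{c\delta}\br\lambda^{10t+8\delta}\br\mu^{3t/2+15\delta}\,W.
\]
We multiply over the $d$ sheets and use $dt=\ell$ and \eqref{eq:ineq} to obtain
\begin{equation}\label{eq:Pi}
|\Pi(\lambda,\mu)|\le\ell^{c\ell}\br\lambda^{11.01\ell}\br\mu^{2.52\ell}\,W^d.
\end{equation}

Fix $\lambda\in U(\C)$. As $\mu_C\ne0,1$, the function $W$ is bounded near $\mu=0$ and $\mu=1$, so $\Pi(\lambda,\cdot)$ is a polynomial. On a circle $\mu=\rho e^{i\theta}$ with $\rho\ge1$, we have $|a_C\mu-b_C|\ge s_C|\sin(\theta-\arg\mu_C)|$. Since $|\sin\theta|^{-1/2}$ is integrable, the mean of $W^{1/2}$ on the circle is at most $c\ell$. By concavity, the mean of $\log W$ is at most $c\log\ell$. By \eqref{eq:Pi}, the mean of $\log|\Pi(\lambda,\cdot)|$ is at most
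\[
c\ell\log\ell+11.01\,\ell\log\br\lambda+2.52\,\ell\log\rho .
\]
Letting $\rho\to\infty$ bounds the degree in $\mu$. Taking $\rho=1$ bounds the Mahler measure, so every coefficient of $\Pi(\lambda,\cdot)$ is at most $\ell^{c\ell}\br\lambda^{11.01\ell}$. These coefficients are regular functions of $\lambda\in U$. By this bound they are polynomials of degree at most $11.01\,\ell$, and Cauchy's inequality bounds their own coefficients by $\ell^{c\ell}$.
\end{proof}

The next statement is the source of the factor $1/d$ in Theorem~\ref{thm:main}: the $d$ values of $\Kl$ in a fiber share a total height of only $O(\ell\log\ell)$.

\begin{corollary}\label{cor:values}
Let $\lambda_0,\mu_0$ be integers between $2$ and $10\ell$ with $B(\lambda_0,\mu_0)\ne0$. Then
\[
\sum_{\pm\psi}h\bigl(\Kl(\lambda_0,\mu_0,\pm\psi)\bigr)\le c\,\ell\log\ell,
\]
the sum being over the $d$ points of $Z(\overline\Q)$ above $(\lambda_0,\mu_0)$.
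\end{corollary}

\begin{proof}
Let $\Pi(\lambda,\mu,u)=B\cdot\Nm(u-\Kl)$. Apply Proposition~\ref{prop:norm} with $F=1$ and with $G=u$ a constant of modulus $1$, and then Cauchy's inequality in $u$. We find that $\Pi$ lies in $\Q[\lambda,\mu,u]$, has degree at most $c\ell$, and has coefficients bounded by $\ell^{c\ell}$.

To bound their denominators, fix a prime $p$ and extend the $p$-adic Gauss norm to an algebraic closure of $\Q(\lambda,\mu)$. The elements $a_C,b_C$ are algebraic over $\Q(\lambda)$, whereas the residue class of $\mu$ is transcendental over $\mathbb F_p(\lambda)$. So $|a_C\mu-b_C|=s_C$, where again $s_C=\max(|a_C|,|b_C|)$. By Lemma~\ref{lem:torsion}, we have $s_C\le|m|^{-2}$, and each factor of $e_C$ has norm at most $|m|^{-4}s_C$. Hence $|B|\le|m|^{-2(\ell+1)}$, and every conjugate of $\Kl$ has norm at most $|m|^{-6w}$. As $p$ is arbitrary,
\[
m^{2(\ell+1)+6wd}\,\Pi\in\Z[\lambda,\mu,u].
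\]
The multiplier is at most $\ell^{c\ell}$. Specializing at $(\lambda_0,\mu_0)$, we get an integer polynomial of degree $d$ in $u$, with coefficients bounded by $\ell^{c\ell}$, whose roots are the values of $\Kl$ in the fiber. The result follows.
\end{proof}

\section{Construction of the modular polynomials}\label{sec:construction}

We now solve $G=F\Kl$ by imposing this equality above the points of a grid. Put $M_1=\lfloor11.1\,t\rfloor$ and $M_2=\lfloor2.6\,t\rfloor$, and let
\[
\mathcal G=\{3,6,\dots,3M_1\}\times\{2,5,\dots,3M_2-1\}.
\]
Let $(\lambda_0,\mu_0)\in\mathcal G$. The $j$-invariant of $E_{\lambda_0}$ is not $3$-integral, while $E_{\mu_0}$ has good reduction at $3$. So these curves are not isogenous over $\overline\Q$, and $B(\lambda_0,\mu_0)\ne0$. Thus $\Kl$ is regular above $\mathcal G$, and Corollary~\ref{cor:values} applies at each point of $\mathcal G$.

\begin{lemma}\label{lem:zero}
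Let $F,G$ be admissible. If $G-F\Kl$ vanishes at every point of $Z(\C)$ above $\mathcal G$, then it vanishes identically on $Z$.
\end{lemma}

\begin{proof}
Let $\Pi$ be as in Proposition~\ref{prop:norm}. By \eqref{eq:ineq}, we have $dM_1>\deg_\lambda\Pi$ and $dM_2>\deg_\mu\Pi$.

Fix an abscissa $\lambda_0$ of the grid. At each of the $M_2$ ordinates, all $d$ branches of $G-F\Kl$ vanish, so $\Pi(\lambda_0,\cdot)$ vanishes to order at least $d$. Hence $\Pi(\lambda_0,\cdot)=0$. Since $B(\lambda_0,\cdot)\neq0$ and the curve above $\{\lambda_0\}\times U$ is irreducible, $G-F\Kl$ vanishes on this whole curve.

Near a grid point $(\lambda_0,\mu_0)$, each of the $d$ branches of $G-F\Kl$ is therefore divisible by $\lambda-\lambda_0$. So $(\lambda-\lambda_0)^d$ divides $\Pi$. This holds for $M_1$ values of $\lambda_0$, whence $\Pi=0$. As $Z$ is irreducible, $G-F\Kl=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
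We regard the coefficients of two admissible polynomials $F,G$ as unknowns. Their number is
\[
u=2d\,(\lfloor10t\rfloor+1)(\lfloor3t/2\rfloor+1),\qquad\text{so that}\quad 30\,dt^2\le u\le\ell^c .
\]
Each point $\zeta\in Z(\overline\Q)$ above $\mathcal G$ gives a nonzero linear form $L_\zeta=G(\zeta)-F(\zeta)\Kl(\zeta)$ in these unknowns. This family of forms is Galois stable, and it has
\[
e=dM_1M_2\le28.86\,dt^2
\]
members. Thus $u-e\ge dt^2$.

At $\zeta$, the numbers $\lambda$, $\mu$ and $z_i$ have height at most $c\log\ell$, by \eqref{eq:z} and the integrality of $m^4z_i$. Admissible monomials have degree at most $10t$, $3t/2$ and $\delta_s$ in the respective variables, and $\delta\le t$. Hence
\[
h(L_\zeta)\le h(\Kl(\zeta))+c\,t\log\ell .
\]
Summing fiber by fiber with Corollary~\ref{cor:values}, we get
\[
\sum_\zeta\Bigl(h(L_\zeta)+\tfrac12\log u\Bigr)\le M_1M_2\,(c\,\ell\log\ell+c\,dt\log\ell)\le c\,t^2\ell\log\ell .
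\]
Lemma~\ref{lem:siegel} provides admissible integer polynomials $F,G$, not both zero, that annihilate all the $L_\zeta$ and have coefficients at most $\exp(c\,\ell\log\ell/d)$. This gives \eqref{it:deg} and \eqref{it:ht}.

By Lemma~\ref{lem:zero}, we have $G=F\Kl$ on $Z$. By Corollary~\ref{cor:separate}\eqref{it:basis}, a nonzero admissible polynomial is a nonzero function on $Z$. As $\Kl\neq0$, neither $F$ nor $G$ vanishes identically, and $F/G=1/\Kl$. Proposition~\ref{prop:poles} now gives \eqref{it:div}.

Since $G$ is regular and $\Kl$ has a pole along $T_\ell$, the function $F$ vanishes on $T_\ell$. Since $Z$ is smooth, $\Kl$ is regular outside $T_\ell$, so $F=0$ implies $G=0$ there. This proves the first sentence of \eqref{it:pts}.

By \eqref{eq:z}, the nonzero polynomial $\Nm F$ has degree at most $3\ell/2+d\delta<2(\ell+1)$ in $\mu$. It is therefore not divisible by the square of $\Phi^{(2)}_\ell$. So $F$ vanishes to order exactly one along $T_\ell$, and $G$ does not vanish identically on $T_\ell$. On the smooth projective model of $T_\ell$, the functions $\lambda$ and $\mu$ have degree $\ell+1$. By \eqref{eq:z} again, $G$ has at most $(10t+3t/2+2\delta)(\ell+1)\le12t(\ell+1)$ poles there, and hence at most that many zeros.
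\end{proof}

\begin{remark}
The surface $Z$ and the function $\Kl$ are defined over $\Z[1/2\ell]$. There $Z$ is smooth and the $a_C$ are units, so the polar divisor of $\Kl$ has no vertical component. The first sentence of Theorem~\ref{thm:main}\eqref{it:pts} thus holds in every characteristic $p\nmid2\ell$. For all but finitely many $p$, the polynomial $G$ also remains generically nonzero on $T_\ell$.
\end{remark}

\section{Heights of modular polynomials on a fixed cover}\label{sec:fixed}

In this section we prove Theorem~\ref{thm:fixed}, and we use its notation. Constants may depend on $X$ and on the basis $(\beta_a)$. Let $g$ be the genus of $X$, let $H_0=(j)_\infty$, a divisor of degree $d$, and let $H=H_0\times X+X\times H_0$. We now write $\Nm$ for the norm from $R\otimes R$ to $K[j,j']$.

We have $\Gamma\cap M^{-1}\Gamma M=\Gamma\cap M^{-1}\SL_2(\Z)M$, and this group has index $\ell+1$ in $\Gamma$. So both projections $T_M\to X$ have degree $\ell+1$, and $(j,j')$ maps $T_M$ onto the curve $\Phi_\ell=0$ with degree $d$. Write
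\begin{equation}\label{eq:smith}
M=\gamma_1\,\mathrm{diag}(\ell,1)\,\gamma_2,\qquad\gamma_1,\gamma_2\in\SL_2(\Z).
\end{equation}
The $\gamma_i$ act on $X(N)$ by $K$-automorphisms, and $\tau\mapsto\ell\tau$ preserves $q$-expansions over~$K$. Hence $T_M$ is defined over $K$.

\subsection{The height of a norm}

\begin{lemma}\label{lem:normheight}
If $F\in R\otimes R$ is nonzero of degree at most $k$, with $k\ge1$, then $\Nm F$ has degree at most $d^2k$ in each variable, and $h(\Nm F)=d^2h(F)+O(k)$.
\end{lemma}

\begin{proof}
The degree bound is clear. Let $(\beta_a^*)$ be the dual basis of $(\beta_a)$ for the trace from $K(X)$ to $K(j)$. In \eqref{eq:coords} we have
\begin{equation}\label{eq:trace}
F_{ab}=\mathrm{Tr}(F\cdot\beta_a^*\otimes\beta_b^*),
\end{equation}
so $F_{ab}$ has degree at most $k+O(1)$ in each variable. The norm is a fixed homogeneous polynomial of degree $d^2$ in the $F_{ab}$, with coefficients in $K[j,j']$. This gives $h(\Nm F)\le d^2h(F)+O(k)$.

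For a place $v$ of $K$, let $|\cdot|_v$ denote the largest absolute value of a coefficient. For the converse inequality, it suffices to prove
\begin{equation}\label{eq:local}
|F|_v^{d^2}\le c_v^k\,|\Nm F|_v
\end{equation}
with constants $c_v$ that are equal to $1$ for almost all $v$.

\emph{Good places.} For almost all finite $v$, the structure constants of the basis $(\beta_a)$ are $v$-integral and the reduction of $R$ is geometrically integral. The reduction of $R\otimes R$ is then a domain, so its nonzero elements have nonzero norm. Thus \eqref{eq:local} holds with $c_v=1$.

\emph{Other finite places.} We first show that over any algebraically closed field $\Omega\supset K$, a nonzero $f\in L(kH_0)$ is a product of $k$ quotients of elements of the fixed space $V=L((2g+1)H_0)$. Write $\dv f=\sum_{i=1}^k(A_i-H_0)$ with $A_i$ effective of degree~$d$. By Riemann--Roch, there are effective divisors $B_i\sim gH_0+\sum_{s\le i}(A_s-H_0)$, and we can take $B_0=B_k=gH_0$. Then $f=\prod f_i$ with $\dv f_i=A_i+B_{i-1}-B_i-H_0$. By Riemann--Roch again, there is a nonzero $u_i\in L(2gH_0-B_i)$. Both $u_i$ and $u_if_i$ lie in $V$, which proves the claim.

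Let $\mathbb F$ be the completion of an algebraic closure of $K(j,j')$ for an extension of the Gauss norm $|\cdot|_v$. Let $\Omega\subset\mathbb F$ be the completed algebraic closure of $K(j')$. The element $j$ is transcendental over $\Omega$, because its residue class is transcendental over the residue field of $\Omega$. The conjugates of $F$ in $\mathbb F$ are the elements $(\sigma\otimes\sigma')F$, where $\sigma$ and $\sigma'$ run through the $d$ embeddings $K(X)\to\mathbb F$ sending $j$ to $j$ and to $j'$ respectively.

Fix $\sigma'$, and view $f=(1\otimes\sigma')F$ as an element of $L(kH_0)$ over $\Omega$. Each $\sigma$ induces a multiplicative norm on $\Omega(X)$. These $d$ norms are equivalent on $V$, as $V$ has finite dimension over the complete field $\Omega$. By the factorization above, changing $\sigma$ changes $|(\sigma\otimes\sigma')F|$ by a factor $\exp(O(k))$. By symmetry the same holds for $\sigma'$. So every conjugate of $F$ has norm at most $\exp(O(k))|\Nm F|_v^{1/d^2}$, and \eqref{eq:trace} gives \eqref{eq:local}.

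\emph{Archimedean places.} Let $\nu$ be the probability measure on $X(\C)$ obtained by pulling back the Haar measure of the circle $|j|=1$ and dividing by $d$. Its local potentials are continuous. Its Green function $\mathfrak g(P,\cdot)$, defined by $dd^c\mathfrak g(P,\cdot)=\delta_P-\nu$ and $\int\mathfrak g(P,\cdot)\,d\nu=0$, is therefore bounded above uniformly in $P$. If $\dv f=\sum_{i=1}^{kd}(Q_i)-kH_0$, then
\[
\log\frac{|f|}{\br j^k}=\int\log|f|\,d\nu+\sum_i\mathfrak g(Q_i,\cdot)\le\int\log|f|\,d\nu+O(k).
\]
Applying this in each variable in turn, we find that above the torus $|j|=|j'|=1$,
\[
\log|F|\le\iint\log|F|\,d\nu\,d\nu+O(k)\le\frac1{d^2}\log|\Nm F|_v+O(k).
\]
The $\beta_a^*$ are regular above $|j|=1$, where $j$ is unramified. So \eqref{eq:trace} and Cauchy's inequality give \eqref{eq:local}.
\end{proof}

\subsection{Equations with a small residual divisor}
In positive genus, $T_M$ is usually not a principal divisor on $Y\times Y$. We show that it becomes principal after adding few copies of some fixed curves.

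\begin{lemma}\label{lem:residual}
There is a finite family of effective divisors $D_{i,s}$ on $X\times X$, with $s\in\{1,2,3\}$, such that the three divisors $\sum_iD_{i,s}$ have no common point and the following holds. For every $M$ there are integers $m_i\ge0$ with $\sum m_i=O(\sqrt\ell)$, and an integer $k=\ell/d+O(\sqrt\ell)$, such that
\[
T_M+\sum_im_iD_{i,s}\sim kH\qquad(s=1,2,3).
\]
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Pic(X\times X)$ be generated by all the $T_M$ and by the fibers of both projections above the cusps. Let $J$ be the Jacobian of $X$. A class on $X\times X$ is determined by its restrictions to $X\times\{\infty\}$ and $\{\infty\}\times X$ and by the endomorphism of $J$ it induces. For classes in $\Lambda$, the two restrictions are represented by cuspidal divisors. The cuspidal classes of degree zero form a finite group, by the Manin--Drinfeld theorem \cite{Dri73}. Hence the map
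\[
\Lambda\to\Z\times\Z\times\End(J)
\]
given by the two degrees and the endomorphism has finite kernel. In particular $\Lambda$ is finitely generated. Fix a finite set of generators $\varepsilon_i$, stable under negation. The operator norm on $S_2(\Gamma)$, for the Petersson product, is a norm on $\End(J)\otimes\mathbb R$. The word length of an element of $\Lambda$ is thus bounded linearly in terms of its two degrees and its operator norm.

The class $T_M-\lfloor\ell/d\rfloor H$ has both degrees between $1$ and $d$. It acts on $S_2(\Gamma)$ by the restriction of the double coset operator of $M$ on $S_2(\Gamma(N))$. By \eqref{eq:smith}, the latter is a product of unitary operators and of the usual Hecke operator of index $\ell$, where $S_2(\Gamma(N))$ is embedded in $S_2(\Gamma_1(N^2))$ by $\tau\mapsto N\tau$. This Hecke operator is normal, and its eigenvalues have modulus at most $2\sqrt\ell$ by the Eichler--Shimura relation and Weil's bound \cite[Chapters 5 and 8]{DS05}. So
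\[
T_M-\lfloor\ell/d\rfloor H=\sum_im_i\varepsilon_i\qquad\text{with }m_i\ge0\text{ and }\sum m_i=O(\sqrt\ell).
\]

Fix $k_0$ such that every $k_0H-\varepsilon_i$ is very ample. In these linear systems, choose over $K$ divisors $D_{i,1}$, then divisors $D_{i,2}$ with no component in $\sum_i D_{i,1}$, then divisors $D_{i,3}$ avoiding the finitely many points common to $\sum_i D_{i,1}$ and $\sum_i D_{i,2}$. The lemma follows with $k=\lfloor\ell/d\rfloor+k_0\sum m_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:residual}, there are $F_1,F_2,F_3\in R\otimes R$ with
\[
\dv F_s=T_M+\sum_im_iD_{i,s}-kH.
\]
They have degree at most $k$. At each point of $Y\times Y$, one of them is a local equation of $T_M$, so they generate its ideal. Let $f_{i,s}\in K[j,j']$ be an equation of the push-forward of $D_{i,s}$ to the affine plane. Up to a scalar, we have
\[
\Nm F_s=\Phi_\ell^d\prod_if_{i,s}^{m_i}.
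\]
The $f_{i,s}$ do not depend on $M$, so Gelfond's lemma gives $h(\Nm F_s)=d\,h(\Phi_\ell)+O(\ell)$. Lemma~\ref{lem:normheight} and \eqref{eq:cohen} yield the first assertion.

If $F\neq0$ has degree at most $k$ and vanishes on $T_M$, then $\Phi_\ell^d$ divides $\Nm F$. So $d^2k\ge d(\ell+1)$, and $h(\Nm F)\ge d\,h(\Phi_\ell)-O(k)$ by Gelfond's lemma. The second assertion follows in the same way.
\end{proof}

\section{Examples and optimality}\label{sec:examples}

\subsection{Covers of growing degree}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Put $t=\ell/d$. The polynomials of Theorem~\ref{thm:main} have $O(dt^2)=O(\ell t)$ terms, and their coefficients have $O(t\log\ell)$ bits.

For the first shape, take $n_s=s+1$, so that $\delta\le8n$. Let $n$ be the largest integer with $8000\,n\,2^{3n-4}\le\ell$. Then $n\asymp\log\ell$ and $t\asymp\log\ell$.

For the second, take $n_s=1+s\nu$, so that $d=8^{r\nu}/2$ and $\delta\le r8^\nu$. Let $\nu$ be the largest integer with $500\,r\,8^{(r+1)\nu}\le\ell$. Then $t$ and $\delta$ are both $O_r(\ell^{1/(r+1)})$.
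\end{proof}

\subsection{Fixed covers}
For $\Gamma=\pm\Gamma(N)$, we may take $M=\mathrm{diag}(\ell,1)$ for every prime $\ell\nmid N$. The Weber polynomials have height $\frac1{12}\ell\log\ell+O(\ell)$ \cite{Zha26}. On the Klein quartic $X(7)$ we have $d=168$, and Theorem~\ref{thm:fixed} gives $\frac1{28}\ell\log\ell+O(\ell)$. On $X(48)$, whose level is that of the Weber function, we have $d=36864$ and obtain $\frac1{6144}\ell\log\ell+O(\ell)$.

\subsection{A lower bound}

\begin{proposition}\label{prop:optimal}
In the setting of Theorem~\ref{thm:main}, every nonzero admissible polynomial $F$ over $\Z$ that vanishes on $T_\ell$ satisfies
\[
h(F)\ge\frac\ell d\,(\log\ell-c)-c\,\delta\log\ell .
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:fixed}\eqref{it:lower} to $X(2)$, which has degree $6$, and to the function $\Phi^{(2)}_\ell(\lambda,\mu)$. Multiplication by $\lambda$ on $R$ is given by a fixed matrix over $\Q[j]$, so rewriting this polynomial in the form \eqref{eq:coords} adds at most $c\ell$ to its height. Hence $h(\Phi^{(2)}_\ell)\ge\ell\log\ell-c\ell$.

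We may assume that the coefficients of $F$ are coprime. The norm of $F$ from $Z$ to $U^2$ is a nonzero multiple of $\Phi^{(2)}_\ell$ of degree at most $c\ell$. By Gelfond's lemma, its height is at least $\ell\log\ell-c\ell$. On the other hand, this norm has integer coefficients after multiplication by $(2^n\ell)^{4d\delta}$, and by \eqref{eq:z} it is at most $(\ell^{c\delta}\exp h(F))^d$ on the unit torus. Its height is therefore at most $d\,h(F)+c\,d\delta\log\ell$. Comparing the two bounds gives the result.
\end{proof}

\begin{thebibliography}{BLS12}

\bibitem[BG06]{BG06} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[BV83]{BV83} E.~Bombieri and J.~Vaaler, On Siegel's lemma, \emph{Invent. Math.} 73 (1983), 11--32.

\bibitem[BLS12]{BLS12} R.~Br\"oker, K.~Lauter and A.~V.~Sutherland, Modular polynomials via isogeny volcanoes, \emph{Math. Comp.} 81 (2012), 1201--1231.

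\bibitem[BS08]{BS08} R.~Br\"oker and P.~Stevenhagen, Constructing elliptic curves of prime order, \emph{Contemp. Math.} 463 (2008), 17--28.

\bibitem[Coh84]{Coh84} P.~Cohen, On the coefficients of the transformation polynomials for the elliptic modular function, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 389--402.

\bibitem[CK26]{CK26} L.~Col\`o and D.~Kohel, Weber modular curves and modular isogenies, arXiv:2603.29802.

\bibitem[DS05]{DS05} F.~Diamond and J.~Shurman, \emph{A First Course in Modular Forms}, Springer, 2005.

\bibitem[Dri73]{Dri73} V.~G.~Drinfeld, Two theorems on modular curves, \emph{Funct. Anal. Appl.} 7 (1973), 155--156.

\bibitem[EK26]{EK26} I.~Ehrlich and J.~Kieffer, Modular polynomials for genus 0 covers of $X(1)$ have smaller height, arXiv:2611.37643.

\bibitem[Eng09]{Eng09} A.~Enge, Computing modular polynomials in quasi-linear time, \emph{Math. Comp.} 78 (2009), 1809--1824.

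\bibitem[HS22]{HS22} M.~Houben and M.~Streng, Generalized class polynomials, arXiv:2207.08915.

\bibitem[KS98]{KS98} E.~Kani and W.~Schanz, Modular diagonal quotient surfaces, \emph{Math. Z.} 227 (1998), 337--366.

\bibitem[Mor24]{Mor24} F.~Morain, Using Fricke modular polynomials to compute isogenies, arXiv:2402.09027.

\bibitem[Rob23]{Rob23} D.~Robert, Breaking SIDH in polynomial time, in \emph{Advances in Cryptology -- EUROCRYPT 2023}, Springer, 2023.

\bibitem[V\'el71]{Vel71} J.~V\'elu, Isog\'enies entre courbes elliptiques, \emph{C. R. Acad. Sci. Paris S\'er. A} 273 (1971), 238--241.

\bibitem[Zha26]{Zha26} A.~Zhang, Explicit height bounds on modular polynomials for the elliptic $j$-invariant, cube root of $j$, and Weber modular function $\mathfrak f$, arXiv:2607.22214.

\end{thebibliography}

\end{document}
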